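# Inverting the Burrows–Wheeler Transform in Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Burrows–Wheeler transform (BWT) of a packed binary string can be computed in $O(n/\sqrt{\log n})$ time, but the best known worst-case time for inverting it has remained $O(n)$. We close this gap. Over an alphabet of size $\sigma$, we invert the BWT deterministically in $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time and $O(n\log\sigma)$ bits, with no side information. If the BWT is instead given as $r$ runs, we compute a grammar for the text and the suffix array samples of the $r$-index in $O(r\log(2n/r))$ time and $O(r)$ words. For the grammar, this time is worst-case optimal.

## 1. Introduction

Let $T$ be a string of length $n$ over $[0,\sigma)$, where $2\le\sigma\le n$. Sort the rotations of $T$ into *rows* $0,\dots,n-1$. The BWT $B$ lists the last symbol of each row. The *inversion problem* is to recover $T$ from $B$ and a row $x_0$ that holds $T$.

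Often $T$ ends with a unique smallest symbol $\#$. Then $x_0$ is the position of $\#$ in $B$, and the suffix array entry $SA[x]$ is the position in $T$ at which row $x$ starts.

We use the word RAM with $\Theta(\log n)$-bit words and the usual arithmetic and bitwise operations. A *packed* string takes $\lceil\log\sigma\rceil$ bits per symbol, so it can be read in $O(n/\log_\sigma n)$ time. All our algorithms are deterministic.

### Previous results

**Packed input.** Burrows and Wheeler [4] invert the transform in $O(n)$ time by following a permutation, one symbol per step. The partial rank structure of Munro, Navarro and Nekrich [21] gives the same time in $O(n\log\sigma)$ bits.

Kempa and Kociumaka [16] broke the linear barrier in the forward direction, constructing the BWT in $O(n\log\sigma/\sqrt{\log n})$ time. Work on inversion has addressed cache misses [14], the comparison model [8] and small working space [19]. To our knowledge, no $o(n)$ worst-case inversion algorithm was known, even for binary strings.

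**Run-length input.** Let $r$ be the number of maximal runs of equal symbols in $B$. From the runs, Brown and Langmead [3] recover $T$, and also the suffix array samples of the $r$-index [11], in $O(n)$ time and $O(r)$ words. The $O(r)$-word conversions to LZ77 in [24, 25] take $\Omega(n)$ time. Kempa [15] achieves $O(n/\log_\sigma n+r\,\mathrm{polylog}\,n)$ time for such tasks, using more space.

Related problems have been studied in topology. Agol, Hass and Thurston [1] count orbits of interval pairings in polynomial time. Erickson and Nayyeri [10] trace compressed curves, and Eppstein [9] uses their algorithm to iterate integer interval exchanges. In our setting, that approach costs time quadratic in $r$, up to logarithmic factors.

### New results

**Theorem 1 (main result).** Given the packed BWT of $T$ and the row $x_0$, the packed string $T$ can be computed in
$$O\!\left(n\cdot\min\left\{1,\ \frac{\log\sigma}{\sqrt{\log n}}\right\}\right)$$
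time using $O(n\log\sigma)$ bits.

This is $o(n)$ whenever $\log\sigma=o(\sqrt{\log n})$. It matches the best known time and space for constructing the BWT.

A *run-length straight-line program* (RLSLP) is an acyclic grammar that derives a single string, with rules $X\to YZ$ and $X\to Y^h$ for $h\ge2$. Here $Y$ and $Z$ are letters or nonterminals.

**Theorem 2.** Suppose $T$ ends with $\#$ and its BWT is given as $r$ runs. In $O(r\log(2n/r))$ time and $O(r)$ words besides the output, we can compute:

- (a) $SA[x]$ for the first and last row $x$ of every run;
- (b) an RLSLP for $T$;
- (c) an RLSLP for the sequence of differences $SA[(x+1)\bmod n]-SA[x]$.

Consequently, the packed string $T$ can be computed in $O(r\log(2n/r)+n/\log_\sigma n)$ time.

The bound $r\log(2n/r)$ is always $O(n)$ and can be exponentially smaller. By (b), any task solvable in near-linear time on a grammar, such as LZ77 parsing [23], takes $O(r\,\mathrm{polylog}\,n)$ time from the run-length BWT.

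**Theorem 3.** For every $k\ge1$ and every Fibonacci number $m\ge3$, there is a text with $n=km+1$ and $r=\Theta(k)$ for which every RLSLP has $\Omega(r\log(2n/r))$ rules. Hence the time in Theorem 2(b) is worst-case optimal.

### Ideas and credit

Our starting point is the key idea of Munro, Navarro and Nekrich [21]. To *construct* the BWT, they cut the text into slices and advance all slices in lock-step. The rank queries of one step form a batch, which is answered by merging in constant time per query.

Using this idea for sublinear inversion raises two difficulties.

1. A query must cost $o(1)$ time, so a slice cannot carry even its own row number. We store a batch as a bit vector with short attached records.
2. The text is unknown, so we do not know which rows start evenly spaced slices. We find such rows by symmetry breaking. A monotonicity property (Lemma 9) lets us do this without moving row numbers.

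We also use several known techniques. Packed stable partitioning and the $\sqrt{\log n}$ balance come from [2, 5, 22]. Our colouring is a variant of deterministic coin tossing [7]. Contraction along a directed cut comes from Jeż's recompression [12], and growing length thresholds come from its restricted form [18].

Section 4 combines recompression with a count of train-track type. Robson and Diekert's linear-time algorithm for quadratic word equations with prescribed lengths [26], which Štefankovič applied to curves (see [10]), is a close relative. It may be adaptable to give a similar time bound, but we know of no such application to the BWT.

## 2. Preliminaries

Logarithms are binary. Let $LF(x)$ be the position to which $B[x]$ moves when $B$ is sorted stably. Put $\Psi=LF^{-1}$ and $F[x]=B[\Psi(x)]$, so that $F$ is $B$ in sorted order. Define
$$\mathrm{ctx}_k(x)=F[x]\,F[\Psi(x)]\cdots F[\Psi^{k-1}(x)].$$
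The inversion formula of [4] is $T=\mathrm{ctx}_n(x_0)$. If $T$ ends with $\#$, then $\Psi$ is a single cycle and $\Psi^{SA[x]}(x_0)=x$.

**Lemma 4.** If $x<y$, then $\mathrm{ctx}_k(x)\le\mathrm{ctx}_k(y)$ lexicographically. If equality holds, then $\Psi^k(x)<\Psi^k(y)$.

*Proof.* The string $F$ is nondecreasing. By stability, $\Psi$ is increasing on each set of rows with the same $F$-value. Apply induction on $k$. ∎

**Lemma 5 (directed cut).** In a loopless directed multigraph with nonnegative edge weights, one can find in linear time a vertex set $A$ such that the edges leaving $A$ carry at least a quarter of the total weight.

*Proof.* Place the vertices on two sides one at a time. Put each vertex on a side that cuts at least half the weight of its edges to and from earlier vertices. At least half of the total weight is then cut. Take the heavier direction. ∎

## 3. Packed inversion

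Put $w=\lceil\log n\rceil$ and $s=\lceil\log\sigma\rceil$, and assume that $n$ is sufficiently large. We assume $s\le\sqrt w$ and treat larger alphabets at the end of the section.

Let $\tau$ be the largest power of two with $\tau\le\sqrt w/s$, and let $H=8\tau$. Then
$$4\sqrt w<sH\le8\sqrt w .$$
Our time budget is $O(n/\tau)=O(ns/\sqrt w)$.

We will build $n^{o(1)}$ lookup tables, each costing $n^{1/4+o(1)}$ time and space. These costs are negligible, and we omit them from the bounds.

### 3.1 Moving a batch

A *scan* is a deterministic machine with $O(1)$ one-way binary input and output tapes and $O(\sqrt w)$ bits of state. Each step reads or writes one bit. The machine can detect the end of an input tape, and its transitions are computable in $n^{o(1)}$ time.

**Lemma 6.** A scan of $N$ steps can be simulated in $O(1+N/w)$ time, using one lookup table.

*Proof.* Suppose there are $k$ input tapes, and put $h=\lfloor w/(4k)\rfloor$. The state and the next at most $h$ bits of each input tape determine the next $h$ steps. Tabulate the resulting state, head movements and output. There are $n^{1/4+o(1)}$ entries, each of $O(1)$ words. ∎

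A *batch* is a set $X$ of rows with a $b$-bit record on each row, where $b=O(\sqrt w)$. We store the $n$-bit characteristic vector of $X$ and the packed list of records in row order.

**Lemma 7.** After preprocessing in $O(ns^2/w)$ time and $O(ns)$ bits:

- (a) all records of a batch can be moved from $x$ to $LF(x)$, or from $x$ to $\Psi(x)$, in $O(s(n+|X|b)/w)$ time;
- (b) a single value $\Psi(x)$ or $F[x]$ can be computed in $w^{O(1)}$ time.

*Proof.* Radix sort $B$ by $s$ stable binary partitions, least significant bit first. Each partition is a scan of $O(ns)$ bits, followed by the concatenation of two outputs. Save the $n$-bit vector $V_j$ that controls the $j$-th partition. The composition of these partitions is $LF$.

To apply the $j$-th partition to a batch, scan the batch together with $V_j$. Send each row's membership bit, and its record if it has one, to the outputs selected by $V_j$. Then concatenate the outputs.

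To undo the partition, split the batch after $z_j$ rows, where $z_j$ is the number of zeros in $V_j$. Counting ones in the characteristic vector locates the split in the record list. Merge the two parts as directed by $V_j$.

Either operation takes $O((n+|X|b)/w)$ time, which proves (a).

For (b), store the number of ones before every $w$-th position of each $V_j$. A single row can then be traced back through each partition by binary search. ∎

The preprocessing fits the budget because $s\le\sqrt w$.

For a set $R$ of rows and $x\in R$, define the *gap* and the *successor* of $x$ by
$$g(x)=\min\{k\ge1:\Psi^k(x)\in R\},\qquad \mathrm{nxt}(x)=\Psi^{g(x)}(x).$$
The map $\mathrm{nxt}$ permutes $R$, and the gaps sum to at most $n$.

**Lemma 8 (lock-step walk).** Let $R$ carry $b$-bit records, let $1\le L\le H$, and put $N=n+|R|(b+\log 2L)$. Each of the following takes $O(LsN/w)$ time and $O(N)$ additional bits.

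- (a) Tell each $x\in R$ whether $g(x)\le L$. If so, give it $g(x)$ and the record of $\mathrm{nxt}(x)$.
- (b) Provided all gaps are at most $L$, give each $\mathrm{nxt}(x)$ the record of $x$.

*Proof.* For (a), make a moving copy of the batch and apply $LF$ to it $L$ times. After the $k$-th application, scan the copy together with the stationary batch $R$. Whenever a moving record stands on a row of $R$, remove it from the copy and attach it to that row, along with $k$. The record that starts at $\mathrm{nxt}(x)$ first returns to $R$ at $x$, after exactly $g(x)$ steps.

For (b), use $\Psi$ in place of $LF$. ∎

### 3.2 Atoms

For $0\le i<j\le H$, put $D_{ij}(x)=\Psi^j(x)-\Psi^i(x)$. Define the *scale* of an integer $z$ to be $0$ if $z=0$, and $\mathrm{sign}(z)(1+\lfloor\log|z|\rfloor)$ otherwise. The scale is nondecreasing in $z$ and takes at most $2w+1$ values for $|z|<n$.

An *atom* is a maximal set of rows that agree on $\mathrm{ctx}_H$ and on the scale of every $D_{ij}$.

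**Lemma 9.** Every atom is an interval, and there are $n^{o(1)}$ atoms. They can be listed, with their contexts and scales, in $n^{o(1)}$ time.

*Proof.* By Lemma 4, the rows with a given $\mathrm{ctx}_H$ form an interval $I$. We claim that every $D_{ij}$ is nondecreasing on $I$.

Take $x<y$ in $I$, and put $x'=\Psi^i(x)$ and $y'=\Psi^i(y)$. Then $x'<y'$ by Lemma 4, and these two rows have the same $\mathrm{ctx}_{j-i}$. By Lemma 4 again, all rows between them share this context, so $\Psi^{j-i}$ is strictly increasing on the whole integer interval $[x',y']$. Hence
$$\Psi^j(y)-\Psi^j(x)\ \ge\ y'-x'\ =\ \Psi^i(y)-\Psi^i(x),$$
which proves the claim.

Each scale is therefore monotone on $I$ and changes at most $2w$ times there. So atoms are intervals, and their number is at most $2^{sH}(1+2wH^2)=n^{o(1)}$.

By Lemma 7(b), the context and scales of one row can be computed in $w^{O(1)}$ time. We find the end of each successive atom by binary search. ∎

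Let $Z$ be the set of rows on cycles of $\Psi$ of length at most $\tau$. A row is in $Z$ exactly when $D_{0k}$ vanishes on it for some $1\le k\le\tau$. Thus $Z$ is a union of atoms, and its characteristic vector can be written in $O(n/w)$ time.

If $x_0\in Z$, we compute the word of its cycle by Lemma 7(b) and repeat it to length $n$. Writing a periodic string takes $O(ns/w+w)$ time: extend the period to at least $w$ bits, then copy whole words. From now on, assume $x_0\notin Z$.

### 3.3 Choosing the starting rows

**Lemma 10 (thinning).** Let $1\le L\le\tau$, let $R\cap Z=\emptyset$, and let $|R|\le8n/L$. In $O(Lsn/w)$ time and $O(n)$ additional bits we can find $Q\subseteq R$ such that:

1. every $x\in Q$ has $g(x)\le L$ and $\mathrm{nxt}(x)\notin Q$;
2. $|Q|\ge(|R|-2n/L)/4$.

*Proof.* **Definition of $Q$.** Call $x\in R$ *short* if $g(x)\le L$. Call it *eligible* if both $x$ and $\mathrm{nxt}(x)$ are short. At most $n/L$ rows of $R$ are not short. Since $\mathrm{nxt}$ is a bijection, at least $|R|-2n/L$ rows are eligible.

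A short row $x$ has $\mathrm{nxt}(x)\ne x$, because $x\notin Z$. Give it the colour $c(x)=(d(x),\beta(x))$, where
$$d(x)=\lfloor\log|\mathrm{nxt}(x)-x|\rfloor,\qquad \beta(x)=\lfloor x/2^{d(x)}\rfloor\bmod4 .$$
There are at most $4w$ colours.

Let $x$ be eligible and $y=\mathrm{nxt}(x)$. We claim that $c(x)\ne c(y)$. This is clear if $d(x)\ne d(y)$. If both equal $d$, then $2^d\le|y-x|<2^{d+1}$. So $\lfloor x/2^d\rfloor$ and $\lfloor y/2^d\rfloor$ differ by 1 or 2, and $\beta(x)\ne\beta(y)$.

Form a graph on the colours in which each eligible $x$ adds weight one to the edge $c(x)\to c(\mathrm{nxt}(x))$. This graph has no loops. Take $A$ from Lemma 5 and set
$$Q=\{x\text{ eligible}:\ c(x)\in A,\ c(\mathrm{nxt}(x))\notin A\}.$$
Both properties follow.

**Computation of $Q$.** All records below have $O(\log 2L)$ bits. Since $|R|\le8n/L$, every batch occupies $O(n)$ bits.

*Step 1.* Find the short rows and their gaps by Lemma 8(a).

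*Step 2.* For $k=1,\dots,L$ in turn, write the $2n$-bit array
$$E_k[x]=\lfloor x/2^d\rfloor\bmod 4,\qquad\text{where } d=\lfloor\log|D_{0k}(x)|\rfloor .$$
Put $E_k[x]=0$ if $D_{0k}(x)=0$.

The value $d$ is constant on an atom $I$. If $2^d\ge w$, the array on $I$ consists of constant runs of length at least $w$, apart from the two end runs. Otherwise it has period less than $4w$. In both cases it can be written in $O(|I|/w+w)$ time.

One scan then copies $E_k[x]=\beta(x)$ into the record of every row with gap $k$. The whole step takes $O(Ln/w)$ time.

*Step 3.* By Lemma 8(a), give each eligible $x$ the record
$$\big(g(x),\ \beta(x),\ g(\mathrm{nxt}(x)),\ \beta(\mathrm{nxt}(x))\big).$$
Give every other row of $R$ a null record.

A record $(g,\beta,g',\beta')$, together with the atom of $x$, determines both $c(x)$ and $c(\mathrm{nxt}(x))$. Indeed, $d(x)$ is given by the scale of $D_{0,g}(x)$, and $d(\mathrm{nxt}(x))$ by the scale of $D_{g,g+g'}(x)$. Both are defined, since $g+g'\le H$.

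*Step 4.* The records of one atom form a contiguous sublist, which we locate by counting ones in the vector of $R$. For each atom, count the occurrences of each record value as follows.

Cut the sublist into chunks of $\lfloor w/(4b)\rfloor$ records, where $b$ is the record length. Count equal chunks in a table of at most $2^{w/4}$ counters. Then decode each table index once, and handle the last incomplete chunk directly.

Apart from table costs, this takes $O(n/w)$ time over all atoms. By Step 3, the counts determine the edge weights, so we can compute $A$.

*Step 5.* Within an atom, membership in $Q$ depends only on the record. One scan per atom writes the vector of $Q$, in $O(n/w)$ total time. ∎

**Lemma 11.** In $O(\tau sn/w)$ time and $O(n)$ additional bits we can find a set $R$ such that $x_0\in R$, $|R|\le4n/\tau+1$, and all gaps are at most $H$.

*Proof.* Start with all rows outside $Z$, so that every gap is 1. For $L=1,2,4,\dots,\tau$, perform four passes. Each pass applies Lemma 10 and removes $Q$ from $R$.

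We claim that $|R|\le8n/L$ when the passes for $L$ begin. This holds for $L=1$. Each pass replaces $|R|-2n/L$ by at most three quarters of its value, and $(3/4)^4<1/3$. After four passes,
$$|R|\le\frac{2n}{L}+\frac13\cdot\frac{6n}{L}=\frac{8n}{2L}.$$
This proves the claim and gives $|R|\le4n/\tau$ at the end.

By property 1 of Lemma 10, the successor of a removed row survives the pass. So every cycle outside $Z$ keeps a row of $R$, and a pass increases each gap by at most $L$. The final gaps are at most $1+4(2\tau-1)<H$.

Finally, add $x_0$ to $R$. Its cycle already meets $R$, so this can only split a gap. The running times form a geometric series with sum $O(\tau sn/w)$. ∎

### 3.4 Linking the slices

An explicit array for $\mathrm{nxt}$ could exceed our space bound. The following standard construction, a partial rank table combined with an Elias–Fano encoding, avoids it. It holds for every alphabet size.

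**Lemma 12.** Let $X,Y\in[0,2^b)^m$ be packed sequences that are rearrangements of each other, with $m\le n$ and $\log w\le b\le w$. Let $\mu$ send the position of the $k$-th occurrence of each value in $X$ to the position of its $k$-th occurrence in $Y$. After preprocessing in $O(m+2^b)$ time and $O(mb+2^bw)$ bits, $\mu$ can be evaluated in constant time.

*Proof.* We map $i$ to its position $p$ in the stable sort of $X$. We then find the index $j$ that has position $p$ in the stable sort of $Y$.

For the first map, run counting sort over $X$, and save all $2^b$ counters once every $2^bw$ positions. For each $i$, store the difference between $p$ and the last saved counter of $X[i]$. This difference takes $O(b+\log w)=O(b)$ bits.

For the second map, put $z_p=Y[j]\cdot m+j$. The sequence $(z_p)$ is increasing and bounded by $2^bm$. A counting-sort pass over $Y$ generates all pairs $(p,z_p)$. Store the low $b$ bits of $z_p$ in a packed array, and set bit $p+\lfloor z_p/2^b\rfloor$ in a vector of $2m$ bits.

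A bit vector supports constant-time *select*, which finds the position of a given one, after linear-time preprocessing in a linear number of bits [6]. One select query recovers $z_p$, and then $j=z_p\bmod m$. ∎

**Proof of Theorem 1.** Take $R$ from Lemma 11, and put $m=|R|=O(n/\tau)$. Define the *slice* of $x\in R$ by
$$\mathrm{out}(x)=\mathrm{ctx}_{g(x)}(x).$$
We encode a slice in $b=sH+1$ bits, using a leading one to mark its length. Then $b=\Theta(\sqrt w)$ and $mb=O(ns)$.

Compute all gaps by Lemma 8(a) with $L=H$. The slice $\mathrm{out}(x)$ is a prefix of the context stored with the atom of $x$. So one pass over $R$ and the atoms writes all slices in $O(m+n/w)$ time.

Next, use Lemma 8(b) to compute $\mathrm{in}(\mathrm{nxt}(x)):=\mathrm{out}(x)$ for all $x\in R$. This takes time
$$O\big(Hs(n+mb)/w\big)=O(\tau ns^2/w)=O(ns/\sqrt w).$$

Fix a word $u$. On the set $\{x\in R:\mathrm{out}(x)=u\}$, the map $\mathrm{nxt}$ equals $\Psi^{|u|}$, which is increasing there by Lemma 4. Its image is $\{y\in R:\mathrm{in}(y)=u\}$. So, when the rows of $R$ are numbered in order, $\mathrm{nxt}$ is exactly the map $\mu$ of Lemma 12 for the lists $\mathrm{out}$ and $\mathrm{in}$.

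Starting at $x_0$, follow $\mu$ and append the slices until the walk returns to $x_0$. This takes at most $m$ constant-time steps. If the resulting word is shorter than $n$, repeat it to length $n$. The output is $\mathrm{ctx}_n(x_0)=T$. Every stage takes $O(ns/\sqrt w)$ time and $O(ns)$ bits.

It remains to treat $s>\sqrt w$. Compute $F$ by counting, and apply Lemma 12 with $X=F$, $Y=B$ and $b=s$. Then $\mu=\Psi$, and $n$ steps produce $T$. Since $2^s\le2n$, we have $2^sw=O(ns)$. The total cost is $O(n)$ time and $O(ns)$ bits. ∎

## 4. Run-length inversion

When $B$ has few runs, a batch containing *all* rows can be described by few intervals. One merge of two sorted lists then advances all slices at once. We use such merges to concatenate a constant fraction of the slices per round, while keeping the number of intervals bounded.

**Proposition 13.** Let $\pi$ be a permutation of $[0,n)$ with a single cycle. Suppose $[0,n)$ is partitioned into $\rho$ intervals, on each of which $\pi$ is a translation and a labelling $\lambda$ is constant. The intervals are given in their own order and in the order of their images. Let $M$ be a sorted set of $k$ *marked* points, let $x_0\in M$, and put $q=\rho+k$.

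In $O(q\log(2+n/q))$ time and $O(q)$ words besides the output, we can compute:

- an RLSLP for $\lambda(x_0)\lambda(\pi(x_0))\cdots\lambda(\pi^{n-1}(x_0))$;
- for every $x\in M$, the index $i\in[0,n)$ with $\pi^i(x_0)=x$.

### 4.1 Bands and rails

We maintain a set $P$ of surviving points, with $M\subseteq P\subseteq[0,n)$. For $x\in P$, let $f(x)$ be the next point of $P$ along $\pi$. Thus $f$ is a single cycle on $P$. The *slice* of $x$ is the word of labels along $\pi$ from $x$ up to, but excluding, $f(x)$.

A *rail* is either a marked singleton or a maximal integer interval in $P\setminus M$. Rails are used only in the analysis.

We represent $f$ by *bands*. A band $e$ has two integer intervals, a source $\mathrm{src}(e)$ and a target $\mathrm{tgt}(e)$, and a grammar symbol $X_e$. We maintain these invariants:

- The sources partition $P$, and so do the targets.
- Each source and each target lies within one rail.
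- The map $f$ translates $\mathrm{src}(e)$ onto $\mathrm{tgt}(e)$.
- The symbol $X_e$ derives the slice of every point of $\mathrm{src}(e)$.

Each band also stores the length of its slice. The bands are kept in two doubly linked lists, one sorted by source and one by target. New grammar rules are written to the output and never read again.

Initially $P=[0,n)$. We split the given intervals so that each marked point is both a source and a target by itself. One sweep over each list does this, and leaves at most $\rho+4k$ bands.

Define the *excess*
$$\chi=(\text{number of bands})-(\text{number of rails}).$$
Initially $\chi\le4q$.

### 4.2 Two deletion operations

**Deleting a self-overlap.** Suppose $\mathrm{src}(e)=[a,a+\ell)$ and $\mathrm{tgt}(e)=[a+t,a+\ell+t)$, with $0<t<\ell$. The case of a negative shift is symmetric. Delete the overlap $[a+t,a+\ell)$ from $P$. No other source or target meets it.

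Write $\ell=ht+p$ with $0\le p<t$. For $0\le i<t$, the point $a+i$ next reaches a surviving point after $\lceil(\ell-i)/t\rceil$ applications of the old $f$. This number is $h+1$ if $i<p$, and $h$ otherwise.

So we replace $e$ by at most two bands, with symbols for $X_e^{h+1}$ and $X_e^h$. Their sources lie to the left of the deleted interval, and their targets lie to its right. One rail splits into two and at most one band is added, so $\chi$ does not increase.

**Deleting a cell.** A *cell* is a nonempty set $C=\mathrm{tgt}(e)\cap\mathrm{src}(e')$ that contains no marked point. Suppose $e\ne e'$. Then $f^{-1}(C)\subseteq\mathrm{src}(e)$ and $f(C)\subseteq\mathrm{tgt}(e')$ are both disjoint from $C$.

Delete $C$ from $P$, and replace $e$ and $e'$ by the following bands:

- one band from $f^{-1}(C)$ to $f(C)$, with a new symbol for $X_eX_{e'}$;
- a *remainder* of $e$ for each component of $\mathrm{tgt}(e)\setminus C$, with symbol $X_e$;
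- a *remainder* of $e'$ for each component of $\mathrm{src}(e')\setminus C$, with symbol $X_{e'}$.

Let $j\in\{0,1,2\}$ be the number of sides on which the rail containing $C$ extends beyond $C$. The number of rails changes by $j-1$.

On each side of $C$, at most one of $\mathrm{tgt}(e)$ and $\mathrm{src}(e')$ extends beyond $C$, and it can do so only if the rail does. So there are at most $j$ remainders, and the number of bands changes by at most $j-1$. Again $\chi$ does not increase.

Both operations preserve the invariants. They replace $O(1)$ sources and targets by subintervals, so both lists are updated locally. Each operation takes constant time and creates $O(1)$ rules.

### 4.3 Proof of Proposition 13

While $|P\setminus M|>q$, perform the following round.

1. Delete the self-overlap of every band that has one.
2. Merge the two lists to enumerate the cells. Form a graph on the bands, with an edge $e\to e'$ of weight $|C|$ for each cell $C=\mathrm{tgt}(e)\cap\mathrm{src}(e')$. Compute $A$ by Lemma 5. Delete all cells with $e\in A$ and $e'\notin A$.
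3. Delete every cell $C$ with $C=\mathrm{tgt}(e)=\mathrm{src}(e')$.

**The steps are valid.** At the start of a round, $f$ is a single cycle on more than one point, so no band has shift zero. After Step 1, no band overlaps itself. Hence the graph in Step 2 has no loops.

In Step 2 we delete the selected cells one at a time. A remainder inherits its band's side of the cut, and a concatenated band belongs to neither side.

Consider the deletion of $C=\mathrm{tgt}(e)\cap\mathrm{src}(e')$. Among targets of bands in $A$, it changes only $\mathrm{tgt}(e)$, by removing $C$. Among sources of bands on the other side, it changes only $\mathrm{src}(e')$, again by removing $C$. Every other selected cell therefore remains a cell directed across the cut, and no new such cell appears. One left-to-right sweep of the two lists performs all the deletions.

In Step 3 we always have $e\ne e'$. Otherwise $f$ would fix an unmarked point, although its only cycle contains $x_0$. A deletion in this step leaves all other source and target intervals unchanged as sets. So one sweep removes all cells of this kind.

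**The number of bands stays $O(q)$.** Suppose that after Step 3 there are $b$ bands and $u$ unmarked rails, so $b=\chi+u+k$. Every rail is partitioned by sources and also by targets. A marked rail contains two of these intervals in total. An unmarked rail contains at least three, since otherwise Step 3 would have deleted it. Therefore
$$2(\chi+u+k)=2b\ \ge\ 3u+2k .$$
This gives $u\le2\chi$, and hence $b\le3\chi+k\le13q$.

Every round thus starts with $O(q)$ bands. Step 1 at most doubles their number. There are then $O(q)$ cells, and each cell deletion adds at most one band. So a round takes $O(q)$ time and words.

**There are few rounds.** The cells in Step 2 partition $P\setminus M$, so that step deletes at least a quarter of the unmarked points. The number of rounds is $O(\log(2+n/q))$.

**Finishing.** When the loop ends, $|P|\le2q$. Prefix sums of band widths in the two lists give $f$ as an explicit permutation of the ranks in $P$. Follow it once from $x_0$, concatenating the symbols with $O(q)$ further rules. The running sum of slice lengths gives the index of each marked point. ∎

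### 4.4 Proof of Theorem 2

Radix sort with base $\max\{r,2\}$ sorts $O(r)$ integers from $[0,n)$ in $O(r\log(2n/r))$ time. We use it for all sorting below.

**Parts (a) and (b).** The map $LF$ translates each run of $B$ onto an interval on which $F$ is constant. Sorting the runs stably by symbol gives these intervals in order. Apply Proposition 13 with $\pi=\Psi$ and $\lambda=F$, marking the first and last row of every run. The row $x_0$ is marked, because $\#$ forms a run by itself. We have $q=\Theta(r)$, the derived word is $T$, and the index of a marked row $x$ is $SA[x]$.

**Part (c).** Define the single cycle $\nu$ by $\nu(SA[x])=SA[(x+1)\bmod n]$. As observed in [11], it consists of $r$ translations. Indeed, if $x$ is not the last row of a run, then $LF(x+1)=LF(x)+1$. For $p=SA[x]$, this gives $\nu(p-1)=\nu(p)-1$.

So we may start the intervals at the values $SA[x]$ for the last rows $x$ of runs. Part (a) provides these values and their images under $\nu$. Apply Proposition 13 with $\pi=\nu$, $\lambda(p)=\nu(p)-p$, and the single marked point $SA[0]=n-1$.

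**Packed output.** Expand the grammar from (b) depth-first, remembering where each nonterminal was first written. Copy its later occurrences word by word.

For a rule $X\to Y^h$, write $Y$ and then repeat it. If $Y$ occupies $\ell<w$ bits, first form a block of $j=\lceil w/\ell\rceil$ copies by multiplying it by $(2^{j\ell}-1)/(2^\ell-1)$.

Each rule is opened once, and a copy or repetition that writes $N$ bits costs $O(1+N/w)$. The stated bound follows. ∎

## 5. Proof of Theorem 3

Let $W$ be the least rotation of the Fibonacci word of length $m$ over $a<b$. We use three known facts.

- The last symbols of the sorted rotations of $W$ form a word in $b^+a^+$ [20].
- The word $W$ is a Lyndon word, so its suffixes are ordered in the same way as its rotations.
- The word $W$ is a factor of the infinite Fibonacci word, which contains no fourth power [13].

Let $W_i$ be a copy of $W$ over letters $a_i<b_i$, where $\#<a_1<b_1<\dots<a_k<b_k$. Put
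$$T=W_kW_{k-1}\cdots W_1\#.$$
Call the words $W_i$ and the final $\#$ *blocks*.

**The number of runs.** The rows that start in $W_i$ are consecutive. Since $W_i$ is followed by a symbol smaller than $a_i$, these rows are ordered like the suffixes of $W$, and hence like its rotations. Their BWT symbols form a word in $b_i^+a_i^+$ with its first symbol replaced. Thus $r\le3k+1$. Also $r\ge2k+1$, because $T$ has that many distinct symbols.

**The number of rules.** Take an RLSLP for $T$ with $G$ rules, and consider its parse tree. Each pair of adjacent symbols at a block boundary occurs only once in $T$. So no fourth power crosses a boundary, and $T$ has no fourth power at all. Every node of the tree therefore has at most three children.

Call a node *crossing* if its expansion meets two blocks. Its expansion then contains a unique boundary pair, so its nonterminal labels no other node. Hence there are at most $G$ crossing nodes.

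The non-crossing children of crossing nodes tile $T$. If $t_i$ of them tile $W_i$, then $\sum_i t_i\le3G$.

One tile of $W_i$ has length at least $m/t_i$. Descending from it, always to a longest child, we meet at least $\log_3(m/t_i)$ distinct nonterminals. They derive words over $\{a_i,b_i\}$, so they differ for different $i$. Thus $\sum_i\log_3(m/t_i)\le G$.

Adding the two inequalities gives
$$4G\ \ge\ \sum_{i=1}^k\big(t_i+\log_3(m/t_i)\big)\ \ge\ k\log_3m\ =\ \Omega\big(r\log(2n/r)\big).\qquad∎$$

## 6. What remains open

We do not prove that the time in Theorem 1 is optimal. The conditional lower bounds of [16, 17] concern BWT construction, and we do not know how to transfer them to inversion. Theorem 3 uses an alphabet of size $\Theta(r)$ and applies only to grammar output. It does not exclude a faster algorithm for the samples in Theorem 2(a).
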